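\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\Pp}{\Pi^\perp}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\title[Solitons and Ehrenfest dynamics]{Solitons for systems of nonlinear Schr\"odinger equations follow Ehrenfest dynamics}
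\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semi-classical limit of focusing nonlinear Schr\"odinger systems with a matrix-valued potential, in dimension at most three. We prove that a soliton with arbitrary polarization does not split between the modes. Up to times of order $\log(1/\eps)$, it stays within $\sqrt\eps\,e^{Ct}$ of a single soliton, whose center and polarization obey the mixed quantum-classical equations of Ehrenfest. The power $\sqrt\eps$ is optimal. The eigenvalues may cross in any way. We only ask that their differences avoid a finite set of positive numbers; for a power nonlinearity, this holds for any given bounded potential once the soliton is heavy enough. As consequences, the superposition principle is replaced by motion in an averaged potential, and the soliton goes through a conical crossing in one piece, with a polarization given by the Landau--Zener formula.
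\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the limit $\eps\to0$ of the system
\begin{equation}\label{NLS}
i\eps\pa_t\psi^\eps-P(\eps)\psi^\eps=-f\big(\eps^d|\psi^\eps|^2\big)\psi^\eps\quad;\quad\psi^\eps_{\mid t=0}=\psi_0^\eps,
\end{equation}
where $x\in\R^d$, $d\in\{1,2,3\}$, the unknown takes its values in $\C^N$, and
$$P(\eps)=-\frac{\eps^2}2\Delta\,\mathrm{Id}+V(x).$$

For the linear equation, a wave packet decomposes along the eigenspaces of $V$, and each piece follows the classical flow of its own eigenvalue. At a crossing it splits again \cite{Hag,FGH}. Carles and Fermanian Kammerer \cite{CF} for $d=1$, and Hari \cite{Hari} for $d=2,3$, proved that adiabatic decoupling persists for cubic systems with a spectral gap. They also obtained a superposition principle for packets in different modes, under a condition on their energies. The splitting at a one-dimensional avoided crossing is established in \cite{Hari2}. In these works the packets have width $\sqrt\eps$ and the nonlinear potential has size $\eps$. It changes the envelopes, but neither the trajectories nor the transition probabilities.

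One would like to know what replaces this picture when the nonlinearity is strong enough to act on the trajectories. We answer this question for solitons of width $\eps$, for which the nonlinear potential in \eqref{NLS} is as large as $V$.

\begin{assumption}\label{ass}
$(i)$ $V$ is a $C^2$ function with values in the Hermitian $N\times N$ matrices, bounded together with its first and second derivatives.

$(ii)$ $f\in C^\infty(]0,\infty[,\R)$ satisfies $|\rho^jf^{(j)}(\rho)|\le C(\rho^\sigma+\rho^{\sigma'})$ for $j=0,1,2$, where $1/2<\sigma\le1$, $\sigma\le\sigma'$, and $\sigma'\le3/2$ if $d=3$.

$(iii)$ There are $\mu>0$ and a positive radial function $Q\in H^1(\R^d)$ such that
$$LQ=0,\qquad L:=-\tfrac12\Delta+\mu-f(Q^2).$$
The quadratic form of $L_+:=L-2f'(Q^2)Q^2$ is coercive for the $H^1$ norm on the real functions which are orthogonal in $L^2$ to $Q,y_1Q,\dots,y_dQ$.
\end{assumption}

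Point $(iii)$ is the usual stability condition for the scalar soliton. The function $Q$ is smooth, and it decays exponentially with its first two derivatives.

\begin{example}
Points $(ii)$ and $(iii)$ hold for $f(\rho)=\rho^\beta$, $1/2<\beta<2/d$, and every $\mu>0$ \cite{W,Kwong}. This includes the focusing cubic system in dimension one. For $d=2,3$ the cubic soliton is unstable, and a saturation is needed. One may take $f(\rho)=\rho-\rho^{3/2}$, or $f(\rho)=\rho-\rho^2$ if $d=2$, with $\mu$ close to the upper end of its range. Indeed, the ground state is then non-degenerate and its mass has a positive derivative in $\mu$ \cite[Theorems 2 and 4]{LRN}, so the argument of \cite{W} applies.
\end{example}

\begin{notation}
The Hermitian product $\ip{\cdot}{\cdot}$ of $\C^N$ is linear in its first argument. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $\eps$ or on time. We set $\jy=(1+|y|^2)^{1/2}$, $M=\|Q\|_{L^2}^2$ and $\|g\|_{H^1_\eps}^2=\|g\|_{L^2}^2+\|\eps\nabla g\|_{L^2}^2$.
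\end{notation}

\subsection{Quantum-classical trajectories}
The relevant trajectories are those of the Ehrenfest system
\begin{equation}\label{Ehr}
\dot q=p,\qquad\dot p=-\ip{\nabla V(q)\kappa}{\kappa},\qquad i\eps\dot\kappa=V(q)\kappa,
\end{equation}
where $\kappa(t)$ is a unit vector of $\C^N$. This is a standard model of molecular dynamics \cite{Tully,BS}. It involves no diagonalization of $V$, so it makes sense at crossings. For the linear equation in the present scaling it is in general wrong, since one trajectory cannot describe a packet that splits. We will see that it is correct for solitons.

\subsection{The ansatz}
For $q,p\in\R^d$ and a unit vector $\kappa\in\C^N$, let
$$\varphi^\eps[q,p,\kappa](x)=\eps^{-d/2}e^{ip\cdot(x-q)/\eps}\,Q\Big(\frac{x-q}\eps\Big)\kappa.$$
The data are perturbed solitons with an arbitrary polarization $e_0$:
\begin{equation}\label{data}
\psi_0^\eps=\varphi^\eps[x_0,\xi_0,e_0]+\eta^\eps,\qquad\|\eta^\eps\|_{H^1_\eps}\le C_0\sqrt\eps,\qquad\|\psi_0^\eps\|_{L^2}^2=M,
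\end{equation}
with $\eta^\eps\in\mathcal S(\R^d,\C^N)$.

The operator $L$ leaves invariant the space of functions of the form $y_1Z(|y|)$. Let $\cR$ be the set made of $\mu$ and of the eigenvalues of this restriction below $\mu$. It is finite, because $f(Q^2)$ decays exponentially. It is contained in $]0,\mu]$, because $Q$ is the ground state of $L$. Denoting by $\lambda_j(x)$ the eigenvalues of $V(x)$, we set
$$\cO_\gamma=\big\{x\in\R^d:\ \dist\big(\lambda_j(x)-\lambda_l(x),\cR\big)>\gamma\ \text{ for all }j,l\big\},\qquad\cO=\bigcup_{\gamma>0}\cO_\gamma.$$
Since $0\notin\cR$, these open sets may contain crossings of any kind. Our main result is the following.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, let $\gamma>0$ and $x_0\in\cO_{2\gamma}$. There are $\eps_0,c_0,C>0$ with the following property. For $\eps\le\eps_0$, the solution of \eqref{NLS}, \eqref{data} exists on an interval $[0,T^\eps]$, where it satisfies
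\begin{equation}\label{approx}
\big\|\psi^\eps(t)-e^{i\Theta(t)}\varphi^\eps[q(t),p(t),\kappa(t)]\big\|_{H^1_\eps}\le C\sqrt\eps\,e^{Ct}.
\end{equation}
Here $\Theta$ is real, the functions $q,p,\kappa$ are $C^1$, $|p|\le C$, $|\kappa|=1$, and
\begin{gather}
|\dot q-p|\le C\eps e^{Ct},\qquad|\dot p+\ip{\nabla V(q)\kappa}{\kappa}|\le C\eps^{5/8}e^{Ct},\qquad i\eps\dot\kappa=V(q)\kappa,\label{ODE}\\
|q(0)-x_0|+|p(0)-\xi_0|+|\kappa(0)-e_0|\le C\|\eta^\eps\|_{H^1_\eps}.\notag
\end{gather}
Either $T^\eps=c_0\log(1/\eps)$, or $T^\eps$ is smaller and $q(T^\eps)\in\pa\cO_\gamma$. The constants depend only on $d,N,f,Q,\gamma,C_0$ and on upper bounds for $|\xi_0|$ and $\|V\|_{C^2}$.
\end{theorem}

\begin{remark}
If $\sup_{x,j,l}|\lambda_j(x)-\lambda_l(x)|<\min\cR$, then $\cO_{2\gamma}=\R^d$ for small $\gamma$, and no further condition on $V$ remains. For a power nonlinearity, $\cR$ is proportional to $\mu$ by scaling. Thus, for \emph{every} $V$ as in Assumption \ref{ass}, all sufficiently heavy solitons follow \eqref{ODE} up to the time $c_0\log(1/\eps)$. The theorem also covers gaps larger than $\mu$, for which the soliton radiates. Finally, $V$ may depend on $\eps$, so avoided crossings of any size are included.
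\end{remark}

The radiation fixes the size of the error. For $\Omega>\mu$, let $Z_\Omega$ be such that $(L-\Omega)\big(y_1Z_\Omega(|y|)\big)=0$ and $Z_\Omega(0)=1$, and set $\Gamma(\Omega)=\int y_1^2\,Z_\Omega(|y|)Q(y)\,dy$.

\begin{proposition}\label{sharp}
Let $N=2$ and $\eta^\eps=0$. Write $V=\lambda_+\Pi_++\lambda_-\Pi_-$ near $x_0$. Assume that, at $x_0$ and for some $k$,
$$\lambda_+-\lambda_->\mu,\qquad\Gamma(\lambda_+-\lambda_-)\ne0,\qquad\Pi_+e_0\ne0,\qquad\Pi_-(\pa_kV)\Pi_+\ne0.$$
Then, for small $T>0$, the supremum over $[0,T]$ of the left-hand side of \eqref{approx} is $\gtrsim\sqrt\eps$ as $\eps\to0$, for any choice of $\Theta,q,p,\kappa$ with $p$ bounded and $|\kappa|=1$.
\end{proposition}

For the cubic system in dimension one, $\cR=\{\mu\}$ and $\Gamma$ never vanishes (see the appendix).

\begin{remark}
For a scalar potential, Newton's law for solitons is due to Bronski and Jerrard \cite{BJ}; see also \cite{FGJS}, and \cite{HZ} for logarithmic times. Coupled equations are studied in \cite{MPS,SS}, where the components are compared with Newtonian trajectories. As far as we know, the existing results reach times of order one only when all components feel the same force. In physics, the mutual trapping of two components is known from birefringent fibers \cite{Menyuk}, and coupled equations for the center and the spin of a soliton are derived formally in \cite{Wen}, for a model with spin-orbit coupling.
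\end{remark}

\subsection{Failure of the superposition principle}
When the eigenvalues are separated, the population of each mode is still conserved, but all the modes travel together.

\begin{corollary}\label{mean}
Assume that $V=\sum_j\lambda_j\Pi_j$ on an open set $\mathcal U\subset\cO$, with distinct eigenvalues of constant multiplicities. Set $n_j=|\Pi_j(x_0)e_0|^2$, and suppose that the solution of
$$\ddot x=-\sum_jn_j\nabla\lambda_j(x),\qquad x(0)=x_0,\quad\dot x(0)=\xi_0,$$
stays in $\mathcal U$ on $[0,T]$. Then, for $\gamma$ and $\eps$ small, $T^\eps>T$ and
$$\sup_{[0,T]}\Big(|q-x|+|p-\dot x|+\sum_j\big||\Pi_j(q)\kappa|^2-n_j\big|\Big)\le C(T)\sqrt\eps.$$
In particular, $|\psi^\eps(t)|^2$ converges weakly to $M\delta_{x(t)}$.
\end{corollary}

A superposition principle would give $M\sum_jn_j\delta_{x_j(t)}$ instead, with $\ddot x_j=-\nabla\lambda_j(x_j)$.

We next consider a conical crossing. Let $N=2$ and
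$$V=\rho_0\,\mathrm{Id}+\begin{pmatrix}G_1&G_2\\G_2&-G_1\end{pmatrix},\qquad G=(G_1,G_2):\R^d\to\R^2,\qquad\lambda_\pm=\rho_0\pm|G|.$$
Let $x(t)$ solve $\ddot x=-\nabla\lambda_+(x)$ on $[0,t_*[$, with $0<2|G(x(t))|<\min\cR$. Suppose that $(x,\dot x)$ tends to $(x_*,\xi_*)$ as $t\to t_*$, where
$$G(x_*)=0,\qquad m:=dG(x_*)\xi_*\ne0.$$
Let $Y$ be any solution of $\ddot Y=-\Hess\lambda_+(x(t))Y$ on $[0,t_*[$. We will see that it has a limit $Y_*$ at $t_*$. We set
$$n_-=\exp\Big(-\pi\,\frac{\det(m,dG(x_*)Y_*)^2}{|m|^3}\Big),\qquad n_+=1-n_-.$$

\begin{corollary}\label{LZ}
In \eqref{data}, take $\eta^\eps=0$, $x_0=x(0)+\sqrt\eps\,Y(0)$, $\xi_0=\dot x(0)+\sqrt\eps\,\dot Y(0)$, and $e_0$ in the range of $\Pi_+(x_0)$. There is $T>t_*$ such that $x$ has a unique $C^1$ extension to $[0,T]$ with
\begin{equation}\label{after}
\ddot x=-n_+\nabla\lambda_+(x)-n_-\nabla\lambda_-(x)\quad\text{on }]t_*,T].
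\end{equation}
For small $\eps$, \eqref{approx} holds on $[0,T]$. As $\eps\to0$, $(q,p)\to(x,\dot x)$ uniformly on $[0,T]$, and $|\Pi_\pm(q(t))\kappa(t)|^2\to n_\pm$ for $t\in\,]t_*,T]$.
\end{corollary}

\begin{remark}
We do not treat the passage of a difference $\lambda_j-\lambda_l$ through $\cR$, nor packets of width strictly between $\eps$ and $\sqrt\eps$.
\end{remark}

\section{Preliminaries}

\subsection{About the moving frame}
Set $\Psi(s,X)=\eps^{d/2}\psi^\eps(\eps s,\eps X)$ and $F(z)=f(|z|^2)z$. For functions of time, a prime denotes $d/ds$. We have
$$i\pa_s\Psi=-\tfrac12\Delta\Psi+V(\eps X)\Psi-F(\Psi).$$
The $H^1$-subcritical Cauchy theory \cite{Kato,Caz} applies, the term $V\Psi$ being a bounded perturbation. It gives a unique solution $\Psi\in C(H^2)\cap C^1(L^2)$ with $X\Psi\in C(L^2)$, which continues as long as its $H^1$ norm is bounded. The mass $M$ and the energy $H(\Psi)+\int\ip{V(\eps X)\Psi}{\Psi}$ are conserved, where
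$$H(\Psi)=\frac12\|\nabla\Psi\|_{L^2}^2-\int F_0(|\Psi|^2),\qquad F_0(\rho)=\int_0^\rho f.$$
We define the velocity through the total momentum:
\begin{equation}\label{v}
v=\frac1M\im\int\ip{\nabla\Psi}{\Psi},\qquad\text{so that}\qquad v'=-\frac\eps M\int\ip{(\nabla V)(\eps X)\Psi}{\Psi}.
\end{equation}

The center is chosen by modulation, as in \cite{W,FGJS}. If $\Phi$ is close in $L^2$ to $Q(\cdot-a_0)e$, with $|e|=1$, there is a unique $a$ close to $a_0$ such that
$$\re\Big\langle\int y_kQ(y)\Phi(a+y)\,dy,\int Q(y)\Phi(a+y)\,dy\Big\rangle=0,\qquad1\le k\le d.$$
This follows from the implicit function theorem, the Jacobian matrix at the soliton being $-\frac12M^2\,\mathrm{Id}$. The point $a$ is a $C^1$ function of $\Phi\in L^2$, it is unchanged when a constant unitary matrix acts on $\Phi$, and $|a-a_0|\lesssim\|\Phi-Q(\cdot-a_0)e\|_{L^2}$. Taking $\Phi=e^{-iv\cdot X}\Psi(s)$ defines $a(s)$. We then solve
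$$iU'=V(\eps a)U,\quad U(0)=\mathrm{Id},\qquad\theta'=v\cdot a'-\tfrac12|v|^2+\mu,\quad\theta(0)=0.$$
The matrix $U$ is unitary. We define $u$, $c\in\C^N$, $w$ and $\delta$ by
\begin{gather*}
\Psi(s,a+y)=e^{i(v\cdot y+\theta)}U(s)u(s,y),\\
c=\frac1M\int Qu,\qquad u=Qc+w,\qquad\delta(s)=\|w(s)\|_{H^1}.
\end{gather*}
By construction,
\begin{equation}\label{orth}
\int Qw=0,\qquad\re\Big\langle\int y_kQw,c\Big\rangle=0.
\end{equation}
Since $u$ has mass $M$ and zero momentum, we also have
\begin{equation}\label{constr}
|c|^2=1+O(\delta^2),\qquad\im\Big\langle\int\pa_kQ\,w,c\Big\rangle=O(\delta^2).
\end{equation}
At $s=0$, the quantities $|a-x_0/\eps|$, $|v-\xi_0|$, $|c-e_0|$ and $\delta$ are $O(\|\eta^\eps\|_{H^1_\eps})$.

From now on, $\eps$ is small and we work on an interval $[0,S]$ on which
\begin{equation}\label{boot}
\delta(s)\le\eps^{1/(4\sigma)},\qquad\eps a(s)\in\overline{\cO_\gamma}.
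\end{equation}
The implicit constants will not depend on $S$. Note that $\delta^2\le\delta^{2\sigma}\le\sqrt\eps$. Since $H(\Psi)=H(u)+\frac M2|v|^2$, the conservation of energy gives $|v|\lesssim1$.

Let $\alpha=a'-v$. A direct computation gives
\begin{equation}\label{u}
i\pa_su=\big(-\tfrac12\Delta+\mu\big)u-F(u)+i\alpha\cdot\nabla u+Wu,
\end{equation}
with the Hermitian matrix $W(s,y)=v'\cdot y+U^*\big(V(\eps a+\eps y)-V(\eps a)\big)U$. Setting
$$A_k(s)=U^*(s)\,(\pa_kV)(\eps a(s))\,U(s),$$
we have
\begin{equation}\label{W}
|W|\lesssim\eps|y|,\qquad|\nabla W|\lesssim\eps,\qquad W=\sum_ky_k(v_k'+\eps A_k)+O(\eps^2|y|^2).
\end{equation}
We expand the nonlinearity as
\begin{equation}\label{N}
F(u)=f(Q^2)u+2f'(Q^2)Q^2\re\ip wc\,c+\mathcal N,\qquad\|\mathcal N\|_{L^1}\lesssim\delta^2.
\end{equation}
Indeed, as $2\sigma>1$, the Taylor remainder of $F$ at $Qc$ is $O(|w|^2+|w|^{1+2\sigma'})$, and replacing $|c|^2$ by $1$ costs $O(\delta^2)$ in $L^1$.

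Let $\Pp(s)$ be the orthogonal projector of $\C^N$ onto $c(s)^\perp$, and let $z=\Pp w$.

\begin{lemma}\label{mod}
We have $|c'|\lesssim\delta+\eps^2$ and $|\alpha|+|\Pp c'|+|(\Pp)'|\lesssim\delta^2+\eps^2$. Moreover,
\begin{equation}\label{z}
i\pa_sz=Lz+\eps\sum_ky_kQ\,\Pp A_kc+\Pp Ww+E_1+E_2,
\end{equation}
where $\|E_1\|_{L^1}\lesssim\delta^2+\eps^2$ and $\|E_2\|_{L^2}\lesssim\delta(\delta^2+\eps^2)$.
\end{lemma}

\begin{proof}
Let $b_k=\int y_kQu=\int y_kQw$. We integrate \eqref{u} against $Q$ and $y_kQ$. Using $LQ=0$, $L(y_kQ)=-\pa_kQ$, \eqref{W}, \eqref{N} and the parity of $Q$, we find, up to errors $O(\delta^2+\eps^2+|\alpha|\delta)$,
\begin{align*}
Mc'&=2ic\int f'(Q^2)Q^3\re\ip wc,\\
b_k'&=i\int\pa_kQ\,w+2ic\int y_kf'(Q^2)Q^3\re\ip wc-i\Big(\int y_kQ^2W\Big)c-\frac M2\alpha_kc.
\end{align*}
We insert this in $\re\ip{b_k'}{c}+\re\ip{b_k}{c'}=0$. The first term of $b_k'$ contributes $O(\delta^2)$, by \eqref{constr}. The second and third do not contribute, since $W$ is Hermitian. Hence $|\alpha|\lesssim\delta^2+\eps^2+|\alpha|\delta$. This gives the bound on $\alpha$, and then those on $c'$ and $\Pp c'$. Also, $|(\Pp)'|\lesssim|\Pp c'|$. Applying $\Pp$ to \eqref{u} gives \eqref{z}, with
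\[
E_1=-\Pp\mathcal N-iQ\,\Pp c'+O(\eps^2|y|^2Q),\qquad E_2=i\alpha\cdot\nabla z+i(\Pp)'w.\qedhere
\]
\end{proof}

\subsection{Strategy of the proof}
We control $\delta$ by the internal energy $\mathcal E=H(u)-H(Q)$.

\begin{lemma}\label{energy}
We have $\delta^2\lesssim\mathcal E\lesssim\delta^2$ and
\begin{equation}\label{E}
\mathcal E'=2\eps\sum_k\im\Big\langle\int\pa_kQ\,z,A_kc\Big\rangle+O(\eps\delta^2+\eps^2\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $e=c/|c|$ and $\ip we=w_1+iw_2$. The function $Qe$ is a critical point of $H+\mu\|\cdot\|_{L^2}^2$, it has the same mass as $u$, and $u=Qe+w+O(\delta^2)$ in $H^1$. Therefore
$$\mathcal E=(L_+w_1,w_1)_{L^2}+(Lw_2,w_2)_{L^2}+(Lz,z)_{L^2}+o(\delta^2).$$
By \eqref{orth}, $w_1$ is orthogonal to $Q$ and $y_kQ$, while $w_2$ and the components of $z$ are orthogonal to the ground state $Q$ of $L$. The first claim follows from Assumption~\ref{ass}.

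Next, $\frac d{ds}\int\ip{V(\eps X)\Psi}{\Psi}=\eps\sum_k\im\int\ip{\pa_k\Psi}{(\pa_kV)(\eps X)\Psi}$. With the conservation of energy and \eqref{v}, this yields
$$\mathcal E'=-\eps\sum_k\im\int\big\langle\pa_ku,U^*(\pa_kV)(\eps a+\eps y)Uu\big\rangle\,dy.$$
We expand $u=Qc+w$. The term without $w$ vanishes pointwise, and the quadratic term is $O(\eps\delta^2)$. In the linear terms we freeze the matrix at $y=0$, at the cost $O(\eps^2\delta)$. After an integration by parts, they become $2\eps\sum_k\im\ip{\int\pa_kQ\,w}{A_kc}$. Since $\ip c{A_kc}$ is real, \eqref{constr} shows that the component of $w$ along $c$ contributes $O(\eps\delta^2)$.
\end{proof}

For a scalar potential, $A_kc$ is parallel to $c$ and the sum in \eqref{E} vanishes. For a matrix it is only $O(\eps\delta)$, which gives $\delta\lesssim\delta(0)+t$ and no convergence on times of order one. We have to use the oscillations of $A_k$, whose frequencies are the differences $\Omega=\lambda_l-\lambda_j$. There are two obstacles: the eigenprojectors are singular at crossings, and $L-\Omega$ is not invertible when $\Omega>\mu$.

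For the first one, we freeze $V$ on time windows of length
$$R=\eps^{-1/2},$$
so that no eigenprojector is ever differentiated. For the second one, we test \eqref{z} against a slowly decaying solution of $(L-\Omega)\zeta=\pa_kQ$, cut off at $|y|\sim R$. A direct estimate of the resulting errors loses the factor $R^{1/2}$. We recover it with a Morawetz estimate whose weight is very flat near the soliton, and which therefore needs no spectral information. The idea of combining a virial estimate with a truncated generalized eigenfunction comes from the work of Kowalczyk, Martel and Mu\~noz on kinks \cite{KMM,KM}.

\section{Proof of the main results}

In this section $I\subset[0,S]$ is an interval of length $\tau/\eps$, with $\tau\le1$. We set
$$\delta_I=\eps+\sup_I\delta,\qquad J(s)=\int_{|y|\le2R}\jy^{-(d-1)/2}|\nabla w(s,y)|\,dy.$$

\subsection{Estimate of the radiation}

\begin{lemma}\label{Mor}
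We have
\begin{equation}\label{Mor1}
\int_I\int_{|y|\le2R}\min\big(\eps|y|^2,\sqrt\eps\big)|\nabla w|^2\,dy\,ds\lesssim\delta_I^2,\qquad\eps\int_IJ\,ds\lesssim\sqrt\tau\,\delta_I.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be the smooth radial function such that $\phi=\pa_r\phi=0$ at $r=|y|=0$ and
$$\pa_r^2\phi=\omega(r):=\frac{\eps r^2}{(1+\sqrt\eps\,r^2)(1+\eps r^2)}.$$
The eigenvalues of $\Hess\phi$ are $\omega$ and, if $d\ge2$, $\pa_r\phi/r$. They are nonnegative, and they are $\gtrsim\min(\eps r^2,\sqrt\eps)$ for $r\le2R$. Moreover,
\begin{equation}\label{phi}
|\nabla\phi|\lesssim\min(1,\eps r^3),\qquad|\Hess\phi|\lesssim\min(\sqrt\eps,\eps r^2),\qquad|\Delta^2\phi|\lesssim\eps,
\end{equation}
the last bound being a consequence of $|\pa_r^j\omega|\lesssim\eps r^{2-j}$.

By \eqref{u},
$$i\pa_sw=\big(-\tfrac12\Delta+\mu\big)w-F(w)+i\alpha\cdot\nabla w+Ww+\mathcal G,$$
where
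$$\mathcal G=-\big(F(Qc+w)-F(w)-f(Q^2)Qc\big)+i(\alpha\cdot\nabla Q)c+QWc-iQc'.$$
We have $|F(Qc+w)-F(Qc)-F(w)|\lesssim\sum_{\beta\in\{\sigma,\sigma'\}}(Q^{2\beta}|w|+Q|w|^{2\beta})$, and $H^1\subset L^{4\beta}$ for these exponents. With \eqref{constr}, \eqref{W} and Lemma \ref{mod}, we obtain $\|\jy^3\mathcal G\|_{L^2}\lesssim\delta+\eps$.

The quantity $\mathcal M=\im\int\nabla\phi\cdot\ip{\nabla w}{w}$ is $O(\delta^2)$, and
\begin{align*}
\mathcal M'={}&\sum_{j,k}\int\pa_j\pa_k\phi\,\re\ip{\pa_jw}{\pa_kw}-\frac14\int\Delta^2\phi\,|w|^2-\sum_k\int\pa_k\phi\,\ip{(\pa_kW)w}{w}\\
&-\int\Delta\phi\,\big(|w|^2f(|w|^2)-F_0(|w|^2)\big)-\sum_k\im\int(\alpha\cdot\nabla\pa_k\phi)\ip{\pa_kw}{w}\\
&+\re\int\ip{\mathcal G}{2\nabla\phi\cdot\nabla w+w\Delta\phi}.
\end{align*}
By \eqref{phi}, the last five terms are respectively
$$O(\eps\delta^2),\quad O(\eps\delta^2),\quad O(\sqrt\eps\,\delta^{2+2\sigma}),\quad O(\sqrt\eps\,|\alpha|\delta^2),\quad O\big(\eps\delta(\delta+\eps)\big).$$
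All are $O(\eps\delta_I^2)$, by \eqref{boot} and Lemma \ref{mod}. Integration over $I$ gives the first estimate.

The region $|y|\le1$ contributes $O(\delta)$ to $J$. For the other region, we apply the Cauchy--Schwarz inequality in $(s,y)$ and use
$$\int_1^{2R}\frac{dr}{\min(\eps r^2,\sqrt\eps)}\lesssim\frac1\eps.$$
This gives $\int_IJ\lesssim|I|\delta_I+(|I|/\eps)^{1/2}\delta_I$, which implies the second estimate.
\end{proof}

\subsection{Estimate of the oscillating terms}
Let
$$\mathcal K=\{\Omega\in\R:\ |\Omega|\le2\|V\|_{L^\infty},\ \dist(\Omega,\cR)\ge\gamma\}.$$
The next lemma is proved in the appendix.

\begin{lemma}\label{test}
Let $\Omega\in\mathcal K$ and $g\in\{\pa_kQ,y_kQ\}$. There is a real solution $\zeta\in H^2_{\rm loc}$ of $(L-\Omega)\zeta=g$ such that, uniformly in $\Omega$,
\begin{align}
\|\zeta\|_{L^\infty}+\|\jy\zeta\|_{L^2}&\lesssim1&&\text{if }\Omega<\mu,\label{below}\\
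|\zeta(y)|+|\nabla\zeta(y)|&\lesssim\jy^{-(d-1)/2}&&\text{if }\Omega>\mu.\label{above}
\end{align}
The bound \eqref{above} also holds for $g=0$ and $\zeta=y_kZ_\Omega(|y|)$.
\end{lemma}

\begin{lemma}\label{key}
Let $\Omega,g,\zeta$ be as in Lemma \ref{test}. Let $h$ be a $C^1$ function from an interval $I_0\subset I$ to $\C^N$, vanishing at both ends, with $|h|\lesssim1$ and $|h'|\lesssim\sqrt\eps+\delta_I$. Then
\begin{multline*}
\Big|\int_{I_0}\Big\langle\int gz\,dy+\eps\sum_j\Big(\int y_jQ\zeta\,dy\Big)\Pp A_jc,\ e^{-i\Omega s}h\Big\rangle ds\Big|\\
\lesssim(\sqrt\eps+\delta_I)\int_{I_0}(\delta_I+J)\,ds.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth radial function, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Set $\chi_R=\chi(\cdot/R)$ and $\ell(s)=\int\chi_R\zeta z\,dy$. We first claim that
\begin{equation}\label{gain}
|\ell|\lesssim\delta+J,\qquad\Big|\int\chi_R\zeta Ww\Big|+\Big|\int\zeta\big(\nabla\chi_R\cdot\nabla z+\tfrac12z\Delta\chi_R\big)\Big|\lesssim\sqrt\eps\,(\delta+J).
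\end{equation}
For $\Omega<\mu$, this follows from \eqref{below} and \eqref{W}.

Let $\Omega>\mu$. By \eqref{above}, the norms of $\zeta$ and $\nabla\zeta$ in $L^2(|y|\le2R)$ are $O(R^{1/2})$, and the last integral in \eqref{gain} is $O(R^{-1}J+R^{-3/2}\delta)$. For the other two we use the equation
$$2(\Omega-\mu)\zeta=-\Delta\zeta-2\big(g+f(Q^2)\zeta\big),\qquad\Omega-\mu\ge\gamma,$$
whose last term is bounded in $L^2$. If $B$ is a Lipschitz matrix-valued function supported in $|y|\le2R$, one integration by parts gives
$$\Big|\int\zeta Bw\Big|\lesssim\|B\|_{L^\infty}(\delta+J)+\|\nabla B\|_{L^\infty}R^{1/2}\delta.$$
We apply this with $B=\chi_R\Pp$, and with $B=\chi_RW$, for which $|B|\lesssim\sqrt\eps$ and $|\nabla B|\lesssim\eps$. This proves \eqref{gain}.

We now integrate \eqref{z} against $\chi_R\zeta$. The terms $E_1$ and $E_2$ contribute $O(\delta_I^2)$, because $\zeta$ is bounded and $R^{1/2}\delta\le1$. In the terms containing $g$ or $Q$, the cut-off can be removed at the cost $O(\eps^2)$. The commutator of $L$ and $\chi_R$ produces the last integral in \eqref{gain}. Hence
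$$i\ell'-\Omega\ell=\int gz+\eps\sum_j\Big(\int y_jQ\zeta\Big)\Pp A_jc+O\big(\delta_I^2+\sqrt\eps\,(\delta+J)\big).$$
On the other hand,
$$\int_{I_0}\ip{i\ell'-\Omega\ell}{e^{-i\Omega s}h}\,ds=-\int_{I_0}\ip{i\ell}{e^{-i\Omega s}h'}\,ds,$$
and we conclude with the first bound of \eqref{gain}.
\end{proof}

\begin{proposition}\label{av}
Let $g\in\{\pa_kQ,y_kQ\}$. Let $B(s)$ be a $C^1$ family of linear maps from $\C^{N\times N}$ to $\C^N$, with $|B|\lesssim1$ and $|B'|\lesssim\delta_I$. Then
$$\eps\Big|\int_I\Big\langle\int gz\,dy,\ B(s)A_k(s)\Big\rangle ds\Big|\lesssim\eps+\sqrt\eps\,\delta_I+\sqrt\tau\,\delta_I^2.$$
\end{proposition}

\begin{proof}
Take $0\le\vartheta\in C_0^\infty(]-1,1[)$ with $\sum_{n\in\mathbf Z}\vartheta(\cdot-n)=1$. Set $s_n=nR$, $I_n=[s_n-R,s_n+R]$ and $\vartheta_n(s)=\vartheta(s/R-n)$. A bounded number of windows $I_n$ meet $I$ without being contained in it. They contribute $O(\eps R\delta_I)=O(\sqrt\eps\,\delta_I)$.

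Let $I_n\subset I$. We diagonalize the constant matrix $V_n=V(\eps a(s_n))=\sum_j\lambda_j\Pi_j$, and write $U(s)=e^{-i(s-s_n)V_n}\widetilde U(s)$. As $|a'|\lesssim1$, we have on $I_n$
$$|\widetilde U'|\le|V(\eps a(s))-V_n|\lesssim\eps R=\sqrt\eps.$$
Therefore
\begin{equation}\label{freq}
A_k(s)=\sum_{j,l}e^{-i(\lambda_l-\lambda_j)(s-s_n)}A_k^{jl}(s),\qquad A_k^{jl}=\widetilde U^*\Pi_j(\pa_kV)(\eps a)\Pi_l\widetilde U,
\end{equation}
with $|A_k^{jl}|\lesssim1$ and $|(A_k^{jl})'|\lesssim\sqrt\eps$. By \eqref{boot}, each $\Omega=\lambda_l-\lambda_j$ belongs to $\mathcal K$. We apply Lemma \ref{key} with $h=e^{i\Omega s_n}\vartheta_nBA_k^{jl}$, and we bound by $O(\eps R)$ the term of that lemma which carries the factor $\eps$. Summing over $j,l,n$, we find that these windows contribute at most a constant times
$$\eps^2|I|+\eps(\sqrt\eps+\delta_I)\int_I(\delta_I+J)\,ds\lesssim\eps+\sqrt\tau\,(\sqrt\eps+\delta_I)\delta_I,$$
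where Lemma \ref{Mor} was used.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
We successively treat the remainder, the polarization and the center. We write $t=\eps s$.

\smallbreak\noindent\textbf{Step one: the remainder.}
Let $s_1$ be the left end of $I$. We integrate \eqref{E} from $s_1$ to a point of $I$, and apply Proposition \ref{av} on this subinterval with $B(s)A=Ac(s)$. This choice is allowed by Lemma \ref{mod}. We get
$$\delta_I^2\lesssim\delta(s_1)^2+\eps+\sqrt\eps\,\delta_I+\sqrt\tau\,\delta_I^2.$$
So there is $\tau_0>0$, independent of $\eps$, such that $\delta_I\lesssim\delta(s_1)+\sqrt\eps$ when $\tau\le\tau_0$. By iteration,
\begin{equation}\label{delta}
\delta(s)\le C\sqrt\eps\,e^{Ct}\qquad\text{on }[0,S].
\end{equation}
Since $1/(4\sigma)<1/2$, the right-hand side is at most $\frac12\eps^{1/(4\sigma)}$ for $t\le c_0\log(1/\eps)$, if $c_0$ and $\eps$ are small. By continuity, the solution, its decomposition and \eqref{delta} persist until $t$ reaches $c_0\log(1/\eps)$ or $\eps a$ reaches $\pa\cO_\gamma$. This defines $T^\eps$.

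\smallbreak\noindent\textbf{Step two: the polarization.}
The bound on $\Pp c'$ in Lemma \ref{mod} is not sufficient on times $s\sim1/\eps$. We use instead a localized form of the conservation law attached to the $U(N)$ invariance of the nonlinearity. Let $r=\eps^{-3/8}$, $\chi_r=\chi(\cdot/r)$ and
$$\varrho(s)=\int\chi_r\,uu^*\,dy=Mcc^*+O(\delta^2+\eps^2),$$
where the second equality follows from \eqref{orth}. By \eqref{u},
$$\varrho'=-\frac i2\int\nabla\chi_r\cdot(\nabla u\,u^*-u\nabla u^*)-\int(\alpha\cdot\nabla\chi_r)uu^*-i\int\chi_r[W,uu^*].$$
On the support of $\nabla\chi_r$, $Q$ and $\nabla Q$ are smaller than any power of $\eps$. In the commutator we use \eqref{W}. The term in $Q^2$ is $O(\eps^2)$ by parity, and the term in $ww^*$ is $O(\eps r\delta^2)$. The linear term involves $b_kc^*+cb_k^*$, with $b_k=\int y_kQw$. Since $\ip{b_k}c$ is imaginary, we may replace $b_k$ there by $\tilde b_k=\int y_kQz$. Thus
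$$\Big|\varrho'+i\eps\sum_k[A_k,\tilde b_kc^*+c\tilde b_k^*]\Big|\lesssim\frac\delta r\|\nabla w\|_{L^2(r\le|y|\le2r)}+\frac{|\alpha|\delta^2}r+\eps r\delta^2+\eps^2.$$
For $r\le|y|\le2r$, the weight in \eqref{Mor1} equals $\sqrt\eps$, so
$$\int_I\|\nabla w\|_{L^2(r\le|y|\le2r)}\,ds\lesssim\eps^{-3/4}\delta_I.$$
Since $|\alpha|\lesssim\sqrt\eps$, the integral of the previous right-hand side over $I$ is $O(\eps^{-3/8}\delta_I^2+\eps)$.

For fixed vectors $e_1,e_2$, we have
$$\big\langle[A_k,\tilde b_kc^*]e_1,e_2\big\rangle=\ip{\tilde b_k}{BA_k},\qquad BA:=\ip c{e_1}Ae_2-\ip{Ac}{e_1}e_2,$$
and $[A_k,c\tilde b_k^*]=-[A_k,\tilde b_kc^*]^*$. By Proposition \ref{av}, the commutators contribute $O(\eps+\delta_I^2)$ to the integral of $\varrho'$ over $I$. We add up intervals with $\tau\le1$ and use \eqref{delta}. This gives $|cc^*(s)-cc^*(0)|\le C\eps^{5/8}e^{Ct}$. Hence, for some real $\theta_1(s)$,
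\begin{equation}\label{pol}
|c(s)-e^{i\theta_1(s)}\kappa_0|\le C\eps^{5/8}e^{Ct},\qquad\kappa_0:=c(0)/|c(0)|.
\end{equation}

\smallbreak\noindent\textbf{Step three: the center.}
We set
$$q(t)=\eps a(s),\qquad p(t)=v(s),\qquad\kappa(t)=U(s)\kappa_0,\qquad\Theta(t)=\theta(s)+\theta_1(s).$$
Then $i\eps\dot\kappa=V(q)\kappa$, and \eqref{approx} follows from \eqref{delta} and \eqref{pol}. We have $\dot q-p=\alpha$, which is estimated in Lemma \ref{mod}. Finally, \eqref{v} and \eqref{orth} give
$$\dot p_k=-\ip{A_kc}c+O(\eps+\delta^2)=-\ip{\pa_kV(q)\kappa}{\kappa}+O(\eps^{5/8}e^{Ct}).$$
The theorem is proved.\qed

\subsection{Optimality of the error}
We prove Proposition \ref{sharp}. Suppose that $\psi^\eps(t)$ is at a small distance $\eta$, in $H^1_\eps$, from some soliton with bounded velocity $p$. Then $v=p+O(\eta)$, and the construction of $a$ gives $\delta\lesssim\eta$. It is thus enough to prove $\delta_I\gtrsim\sqrt\eps$ for $I=[0,T/\eps]$. As $x_0\in\cO$, Theorem~\ref{main} applies for small $T$, and $\delta_I\lesssim\sqrt\eps$.

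On a window $I_n\subset I$, we use \eqref{freq}, and we set $\Omega=\lambda_+-\lambda_-$ and $h_0=\Pp A_k^{-+}c$. Since $N=2$,
$$|h_0|=|c|^{-1}\,|\Pi_+Uc|^2\,\big\|\Pi_-(\pa_kV)(\eps a)\Pi_+\big\|.$$
For small $T$, this is $\gtrsim1$, by \eqref{pol} and Corollary \ref{mean} (proved below). By continuity, $|\Gamma(\Omega)|\gtrsim1$ as well. Lemma \ref{key}, with $g=0$, $\zeta=y_kZ_\Omega$ and $h=e^{i\Omega s_n}\vartheta_nh_0$, gives
$$\eps\Big|\int\vartheta_n\ip{\Pp A_kc}{e^{-i\Omega(s-s_n)}h_0}\,ds\Big|\lesssim\sqrt\eps\int_{I_n}(\delta_I+J)\,ds.$$
In the integral on the left, the term of \eqref{freq} with frequency $\Omega$ gives $\int\vartheta_n|h_0|^2\gtrsim R$. The other frequencies are $0$ and $-\Omega$, and they give $O(1)$ after an integration by parts. Summing over $n$ and using Lemma \ref{Mor}, we find $T\lesssim\eps^{-1/2}\sqrt T\,\delta_I$, as required.\qed

\section{The limiting trajectories}

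Only the differential system \eqref{ODE} is used in this section. Time is bounded, and the constants may depend on this bound. We take $\gamma$ so small that the reference trajectory lies in $\cO_{2\gamma}$.

\subsection{Separated eigenvalues}
We prove Corollary \ref{mean}. For the exact system \eqref{Ehr}, the corresponding limit is due to Bornemann and Sch\"utte \cite{BS}.

We work as long as $q$ stays in a small compact neighborhood of $x([0,T])$, where $\lambda_j$ and $\Pi_j$ are $C^2$. Let $B(x,\xi)$ be a $C^1$ matrix such that $\Pi_jB\Pi_j=0$ for all $j$. Then $B=i[V,B_1]$, with
$$B_1=\sum_{j\ne l}\frac{\Pi_jB\Pi_l}{i(\lambda_j-\lambda_l)}.$$
Differentiating $\eps\ip{B_1(q,p)\kappa}{\kappa}$, we obtain
\begin{equation}\label{offdiag}
\int_{t_1}^{t_2}\ip{B(q,p)\kappa}{\kappa}\,dt=O(\eps).
\end{equation}
With $B=\xi\cdot\nabla\Pi_j$, this shows that $|\Pi_j(q)\kappa|^2$ varies by $O(\eps)$, so that it equals $n_j+O(\sqrt\eps)$. With $B=\pa_kV-\sum_j(\pa_k\lambda_j)\Pi_j$, it then gives
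$$p(t)=\xi_0-\sum_jn_j\int_0^t\nabla\lambda_j(q)\,dt'+O(\sqrt\eps),\qquad q(t)=x_0+\int_0^tp\,dt'+O(\sqrt\eps).$$
Gronwall's lemma yields the estimate of the corollary. In particular, $q$ does not leave the neighborhood before the time $T$.\qed

\subsection{Conical crossings}
We prove Corollary \ref{LZ}. Set $D(t)=|t-t_*|$. There is $c_1>0$ such that $|G(x(t))|\ge2c_1D(t)$ on $[0,t_*]$; in particular $2c_1\le|m|$. Outside the crossing set, we have
\begin{equation}\label{sing}
|\nabla\lambda_\pm(x)-\nabla\lambda_\pm(\tilde x)|\lesssim\frac{|x-\tilde x|}{|G(x)|}.
\end{equation}

\smallbreak\noindent\textbf{Step one: an adiabatic estimate.}
Let $[t_1,t_2]$ be an interval which does not contain $t_*$ and on which $|G(q)|\ge c_1D$. Write $G(q)=|G(q)|(\cos\phi,\sin\phi)$, and let $e_+=(\cos\frac\phi2,\sin\frac\phi2)$ and $e_-=(-\sin\frac\phi2,\cos\frac\phi2)$. The amplitudes $a_\pm=e^{\frac i\eps\int\lambda_\pm(q)}\ip\kappa{e_\pm}$ satisfy
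$$\dot a_\pm=\pm\tfrac12\dot\phi\,e^{\pm\frac{2i}\eps\int|G(q)|}a_\mp.$$
By \eqref{ODE}, $\dot\phi=\phi_1+O(\eps/D)$, where $\phi_1=\det(G(q),dG(q)p)/|G(q)|^2$ satisfies $|\phi_1|\lesssim D^{-1}$ and $|\dot\phi_1|\lesssim D^{-2}$. One integration by parts gives
\begin{equation}\label{adiab}
|a_\pm(t_2)-a_\pm(t_1)|\lesssim\eps\max_{[t_1,t_2]}D^{-2}.
\end{equation}

\smallbreak\noindent\textbf{Step two: before the crossing.}
Let $K$ be large and $t\le t_*-K\sqrt\eps$. As long as $q\in\cO_\gamma$ and $|G(q)|\ge c_1D$, we have $|a_-|\lesssim\eps/D^2$, and so
$$\dot p=-\nabla\lambda_+(q)+O(\eps D^{-2}+\eps^{5/8}).$$
Since $t-t'\le D(t')$ for $t'\le t$, the function $Y^\eps=(q-x)/\sqrt\eps$ satisfies
$$Y^\eps(t)=Y(0)+t\dot Y(0)-\int_0^t(t-t')\frac{\nabla\lambda_+(q)-\nabla\lambda_+(x)}{\sqrt\eps}\,dt'+O(\eps^{1/8}).$$
By \eqref{sing}, the integrand is $O(|Y^\eps(t')|)$. Gronwall's lemma bounds $Y^\eps$ independently of $K$. For $K$ large and $\eps$ small, the two conditions on $q$ therefore hold up to $t_*-K\sqrt\eps$.

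The same argument shows that $Y$ is bounded. Then $|\ddot Y|\lesssim1/D$, and $Y_*$ exists. The difference between the above integrand and $(t-t')\Hess\lambda_+(x)Y^\eps$ is bounded, and it tends to $0$ for each $t'<t_*$, uniformly in $t$. By dominated convergence and Gronwall's lemma, $Y^\eps-Y\to0$ uniformly on $[0,t_*-K\sqrt\eps]$. Also, $p\to\dot x$ locally uniformly on $[0,t_*[$. As $\dot p$ is bounded, the convergence is uniform on $[0,t_*]$.

\smallbreak\noindent\textbf{Step three: at the crossing.}
Let $t=t_*+\sqrt\eps\,\nu$, with $|\nu|\le K$. By Step two, $q=x_*+\sqrt\eps\,(Y_*+\nu\xi_*)+o(\sqrt\eps)$. Hence, uniformly in $\nu$,
$$\eps^{-1/2}G(q)\longrightarrow G^0(\nu):=\nu m+dG(x_*)Y_*.$$
Up to a scalar phase, the propagator for $\kappa$ thus converges to that of
$$i\pa_\nu\kappa=\begin{pmatrix}G^0_1&G^0_2\\G^0_2&-G^0_1\end{pmatrix}\kappa.$$
After a rotation and a shift in $\nu$, $G^0$ becomes $(|m|\nu,b)$, where $b$ is equal to $\det(m,dG(x_*)Y_*)/|m|$. The Landau--Zener formula \cite{Zener} states that, for this equation, the probability of a transition between the two eigenspaces over $[-K,K]$ tends to $e^{-\pi b^2/|m|}=n_-$ as $K\to\infty$. By \eqref{adiab}, $|a_-|=O(K^{-2})$ at $\nu=-K$.

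\smallbreak\noindent\textbf{Step four: after the crossing.}
For $t\ge t_*$ we have
$$G(q)=D\,\big(m+O(D)+o(1)\big)+O(\sqrt\eps).$$
If $T-t_*$ is small and $K$ is large, then $q\in\cO_\gamma$ and $|G(q)|\ge c_1D$ on $[t_*+K\sqrt\eps,T]$. By \eqref{adiab}, the populations vary by $O(K^{-2})$ on this interval. Letting $\eps\to0$ and then $K\to\infty$, we obtain $|\Pi_\pm(q)\kappa|^2\to n_\pm$ on $]t_*,T]$.

The functions $(q,p)$ are uniformly Lipschitz. By \eqref{offdiag}, applied on compact subintervals of $]t_*,T]$, every limit point gives a $C^1$ extension of $x$ which solves \eqref{after}. It remains to prove uniqueness. Any such extension equals $x_*+D\xi_*+O(D^2)$. If $y$ is the difference of two of them, \eqref{sing} gives $|\ddot y|\lesssim|y|/D$, and hence
$$\sup_{]t_*,T]}\frac{|y|}{D^2}\lesssim(T-t_*)\sup_{]t_*,T]}\frac{|y|}{D^2}<\infty.$$
So $y=0$ if $T-t_*$ is small, and the whole family converges.\qed

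\appendix
\section{The test functions}

\begin{proof}[Proof of Lemma \ref{test}]
In all cases $g=y_kg_1(|y|)$, with $g_1$ continuous and exponentially decaying.

If $\Omega<\mu$, then $\Omega$ is at distance at least $\gamma$ from the spectrum of $L$ on the functions $y_kZ(|y|)$. Thus $\zeta=(L-\Omega)^{-1}g$ is bounded in $H^2\subset L^\infty$. We have
$$\big(-\tfrac12\Delta+\mu-\Omega\big)\zeta=g+f(Q^2)\zeta,\qquad\mu-\Omega\ge\gamma.$$
The right-hand side is bounded in $\jy^{-1}L^2$, a space which the free resolvent preserves. This gives \eqref{below}.

If $\Omega>\mu$, we look for $\zeta=y_kZ(r)$, $r=|y|$. The equation becomes
$$\pa_r^2Z+\frac{d+1}r\pa_rZ+2\big(\Omega-\mu+f(Q^2)\big)Z=-2g_1.$$
Written as a Volterra equation, it has a unique solution with $Z(0)=1$ and $\pa_rZ(0)=0$. This solution depends continuously on $\Omega$ and is bounded in $C^1([0,1])$. For $r\ge1$, the function $Z_1=r^{(d+1)/2}Z$ solves
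$$\pa_r^2Z_1+2(\Omega-\mu)Z_1=\Big(\frac{d^2-1}{4r^2}-2f(Q^2)\Big)Z_1-2r^{(d+1)/2}g_1.$$
The coefficient and the source on the right are integrable on $[1,\infty[$, and $\Omega-\mu$ lies in a compact subset of $]0,\infty[$. By Gronwall's lemma, $Z_1$ and $\pa_rZ_1$ are uniformly bounded. This gives \eqref{above}.
\end{proof}

Finally, let $d=1$ and $f(\rho)=\rho$. By scaling we may take $\mu=1/2$, so that $Q=1/\cosh y$. The only eigenvalue of the P\"oschl--Teller operator $L$ is $0$, whence $\cR=\{\mu\}$. For $\Omega=(1+\xi^2)/2$, we have
$$yZ_\Omega(|y|)=\frac{\tanh y\,\cos(\xi y)+\xi\sin(\xi y)}{1+\xi^2}.$$
Using $L(yQ)=-\pa_yQ$ and the Fourier transforms of $Q$ and $Q^3$, we find
$$\Gamma(\Omega)=-\frac1\Omega\int\pa_yQ\;yZ_\Omega\,dy=\frac\pi{(1+\xi^2)\cosh(\pi\xi/2)}\ne0.$$

\end{document}
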